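\documentclass[12pt]{amsart}
\title[Julia sets and Hilbert's tenth problem]{Quasisymmetric classification of Julia sets\\ and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\hC{\widehat{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\T{{\mathbb T}}
\newcommand\Ju{\mathcal J}
\newcommand\dee{\partial}
\newcommand\no{\noindent}
\newcommand\sm{\setminus}
\newcommand\Ray{\operatorname{Ray}}
\newcommand\dist{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether the Julia sets of two hyperbolic rational maps with rational coefficients are homeomorphic, or whether they are quasisymmetrically equivalent. This remains so when the degree and one of the two maps are fixed. The examples are singular perturbations of the basilica map $z^2-1$. With a Sierpi\'nski carpet in place of the basilica, the same construction shows that the quasisymmetric problem is undecidable even among Julia sets that are all homeomorphic to one another.
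\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
\no
A basic problem in the geometry of Julia sets is to classify them up to homeomorphism and up to quasisymmetry. Two extreme types of behavior are well understood. Bonk, Lyubich, and Merenkov~\cite{BLM} showed that quasisymmetries between postcritically finite Sierpi\'nski carpet Julia sets are M\"obius. Lyubich and Merenkov~\cite{LM} showed that the basilica, the Julia set of $z^2-1$, has many quasisymmetries, which come from cutting it into pieces and rearranging the pieces by the dynamics. One may hope that a combination of these two phenomena leads to an effective classification, at least for hyperbolic maps. In this paper we show that there is no such classification.

We first recall the terms used in the statements. A rational map $f$ is \emph{hyperbolic} if all its critical points converge to attracting cycles. Its Julia set $\Ju(f)$ is equipped with the spherical metric. A homeomorphism $h$ between metric spaces is a \emph{quasisymmetry} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
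$$
\frac{|h(x)-h(y)|}{|h(x)-h(w)|}\le\eta\bigg(\frac{|x-y|}{|x-w|}\bigg)
$$
whenever $x,y,w$ are distinct. A set $S\subseteq\N$ is \emph{recursively enumerable} if some algorithm lists its elements. A sequence of maps $f_n\in\Q(z)$ is \emph{computable} if some algorithm returns the coefficients of $f_n$ on input $n$.

\begin{theorem}\label{T:Main}
For every recursively enumerable set $S\subseteq\N$ there is a computable sequence $f_0,f_1,f_2,\dots$ of hyperbolic rational maps in $\Q(z)$, all of the same degree, such that for $n\in\N$ the following are equivalent:

\smallskip\no
{\rm (i)} $n\in S$;

\smallskip\no
{\rm (ii)} $\Ju(f_n)$ is homeomorphic to $\Ju(f_0)$;

\smallskip\no
{\rm (iii)} $\Ju(f_n)$ is quasisymmetrically equivalent to $\Ju(f_0)$.
\end{theorem}

The quasisymmetric problem stays just as hard when the topological type is fixed.

\begin{theorem}\label{T:Carpet}
For every recursively enumerable set $S\subseteq\N$ there is a computable sequence $f_0,f_1,f_2,\dots$ of hyperbolic rational maps in $\Q(z)$, all of the same degree, whose Julia sets are pairwise homeomorphic, and such that for $n\in\N$ the set $\Ju(f_n)$ is quasisymmetrically equivalent to $\Ju(f_0)$ if and only if $n\in S$.
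\end{theorem}

Taking for $S$ the halting set, we obtain the following.

\begin{corollary}\label{C:Und}
There is a hyperbolic map $f_0\in\Q(z)$ such that no algorithm decides, given a hyperbolic map $f\in\Q(z)$ of the same degree, whether $\Ju(f)$ is homeomorphic to $\Ju(f_0)$. The same holds for quasisymmetric equivalence, and for every relation between these two.
\end{corollary}

One such intermediate relation is topological conjugacy of the groups of quasisymmetries.

Corollary~\ref{C:Und} is a counterpart, in one complex variable, of the theorems of Markov and Novikov on the unrecognizability of manifolds; see~\cite{Po}. It contrasts with the other algorithmic properties of these maps. Hyperbolic Julia sets can be drawn in polynomial time, by results of Braverman and Rettinger, and the non-computable Julia sets of Braverman and Yampolsky involve Siegel discs; see~\cite{BY}. Combinatorial equivalence of postcritically finite maps is decidable~\cite{BD}. The closest undecidability results for fractals that we know of in the literature are those of Dube and of Jolivet and Kari~\cite{JK}, on intersections and interiors of self-affine sets.

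Ha\"issinsky and Pilgrim~\cite{HP} found the first hyperbolic Julia sets that are homeomorphic but not quasisymmetrically equivalent. They are Cantor sets of circles; see also~\cite{QY}. Recent positive classification results concern fat basilicas~\cite{LMM}, postcritically finite McMullen maps~\cite{GYZ}, and Kleinian limit sets~\cite{HL}. For quasisymmetries of finitely ramified Julia sets, see~\cite{BF}.

Let us outline the construction. Our maps are singular perturbations, in the tradition of McMullen~\cite{Mc} and Pilgrim--Tan~\cite{PT}, and their Julia sets have nested components. Some of the components are cyclic covers of the basilica, and such a cover remembers its degree. Writing the degree as a product of primes, we attach a monomial to each of these components and a power series to each clopen set of them. A homeomorphism $\Ju(f_n)\to\Ju(f_0)$ then yields a solution of a linear equation in polynomials, in which each unknown may involve only prescribed variables. Such equations encode Hilbert's tenth problem. Conversely, a solution tells us how to cut and rearrange the Julia set. As in~\cite{LM}, the pieces are moved by the dynamics, but here there are infinitely many of them.

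We note the limits of the result. The degree of our maps is very large, and their Julia sets are disconnected. As in~\cite{HP}, we compare Julia sets as metric spaces, and the homeomorphisms are not required to extend to the sphere. We do not settle the corresponding problems for connected Julia sets or for extendable homeomorphisms.

\subsection{Notation and terminology}
We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and $\C^*=\C\sm\{0\}$. The unit circle is $\T$, and $D(a,r)$ is the open Euclidean disc with center $a$ and radius $r$. A set is \emph{clopen} in $X$ if it is relatively open and closed. A continuum in $\C^*$ is \emph{essential} if it separates $0$ from $\infty$, or equivalently, if the function $z$ has no continuous logarithm on it. We write $a\asymp b$ if $a/b$ lies between two positive constants.

\section{Linear equations with restricted unknowns}\label{S:Alg}
\no
We fix a recursively enumerable set $S\subseteq\N$. By the theorem of Davis, Putnam, Robinson, and Matiyasevich~\cite{Ma}, there is $P\in\Z[X_1,\dots,X_r]$ such that a number $n\in\N$ belongs to $S$ if and only if $P(\alpha)=0$ for some $\alpha\in\N_0^r$ with $\alpha_1=n$.

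The next lemma makes this condition linear. It combines two known devices: the encoding of Diophantine equations by linear differential equations~\cite{Ad, DL}, and the expression of derivatives by unknowns that depend on separate variables~\cite{Be}. We put
$$
b_n=y_2(1+y_1+\dots+y_1^{n-1}),\qquad b_0=0.
$$

\begin{lemma}\label{L:Alg}
There are non-zero polynomials $a_1,\dots,a_m\in\N_0[y_1,\dots,y_k]$ without constant terms, where $a_1$ is a single variable, and subsets $I_1,\dots,I_m$ of $\{1,\dots,k\}$, such that the additive group
$$
\mathcal M=\sum_{s=1}^m\Z[y_i: i\in I_s]\,a_s
$$
has the following properties. If $n\in S$, then $b_n\in\mathcal M$. If $n\in\N$ and $cb_n\in\mathcal M$ for some integer $c\ne0$, then $n\in S$.
\end{lemma}

\begin{proof}
Write $P(X)=\sum_{|\beta|\le D}\lambda_\beta\binom{X}{\beta}$, with multi-indices $\beta$ and integers $\lambda_\beta$. Take three $r$-tuples of variables $x,x',e$. Consider the following conditions on unknowns $v=\sum v_\alpha (x')^\alpha\in\Z[x']$, $u_\beta\in\Z[x]$ for $|\beta|\le D$, $w\in\Z[x_1]$, and $\kappa\in\Z$:

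\smallskip\no
(1) $v-\sum u_\beta e^\beta$ lies in the ideal of $\Z[x,x',e]$ generated by the elements $x_i'-x_i(1+e_i)$ and the monomials $e^\beta$ with $|\beta|=D+1$;

\smallskip\no
(2) $\sum\lambda_\beta u_\beta=0$;

\smallskip\no
(3) $u_0-\kappa-(x_1-1)w$ lies in the ideal $(x_2-1,\dots,x_r-1)$ of $\Z[x]$;

\smallskip\no
(4) $w=c(1+x_1+\dots+x_1^{n-1})$.

\smallskip\no
By the binomial formula, (1) says that $u_\beta=\sum_\alpha\binom{\alpha}{\beta}v_\alpha x^\alpha$. Then (2) says that $P(\alpha)v_\alpha=0$ for all $\alpha$, while (3) and (4) give
$$
\sum_\alpha v_\alpha x_1^{\alpha_1}=\kappa-c+cx_1^n.
$$
So if $n\ge1$, $c\ne0$, and a solution exists, then $P$ has a zero with $\alpha_1=n$. Conversely, such a zero gives a solution for $c=1$, with $v=(x')^\alpha$ and $\kappa=1$.

We regard the multipliers of the generators in (1) and (3) as further unknowns, multiply the four equations by new variables $t_1,\dots,t_4$, and add them. No unknown involves the new variables, so the result is equivalent to the system. With $y_1=x_1$ and $y_2=t_4$ it has the form $\sum p_sa_s=cb_n$, where each unknown $p_s$ ranges over the integer polynomials in a prescribed set of variables, and no $a_s$ has a constant term.

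Now write each coefficient as $a=a^+-a^-$, where $a^\pm$ have non-negative coefficients and no constant terms. Replace the term $pa$ by $p(a^++t)+p'(a^-+t)$. Here $t$ is a new variable, different for each term, and $p'$ is a new unknown with the same range as $p$. The coefficient of $t$ forces $p'=-p$, so solvability is unchanged. Finally, add a term whose coefficient $a_1$ is one more new variable and whose unknown ranges over $\Z$. This unknown must vanish.
\end{proof}

\section{The rational maps and their models}\label{S:Maps}

\subsection{The unperturbed map}
We treat two cases in parallel. They lead to Theorems~\ref{T:Main} and~\ref{T:Carpet}, respectively.

\smallskip\no
\emph{Case I.} The map $g(z)=2z^2/(1-2z-z^2)$ is the conjugate of $z^2-1$ by $z\mapsto1/(2z+1)$. Its postcritical set is $\{0,1,-1\}$.

\smallskip\no
\emph{Case II.} The map $g$ is the conjugate of $z^2-1/(16z^2)$ by $z\mapsto1/(z+1)$. Its postcritical set is $\{0,1,1/(1\pm i/2)\}$, and $\Ju(g)$ is a Sierpi\'nski carpet; see~\cite[Section~1.1]{BLM}.

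\smallskip\no
In both cases $g\in\Q(z)$ is hyperbolic and $g(0)=g'(0)=0$. We denote the postcritical set by $Q_g$. Its points lie in distinct Fatou components, and the component containing $1$ is a Jordan domain.

\subsection{A labeled graph}
The graph has vertices $R$ and $M$ and, for each $s=1,\dots,m$, a \emph{chain} of vertices. The $s$th chain consists of the vertices $W_{s,i}$, $i\in I_s$, in increasing order, followed by a vertex $A_s$. We denote its first vertex by $v_s$.

We introduce new variables $y_0$, $t_R$, and $t_W$ for each $W=W_{s,i}$. Edges are labeled by monomials. Each vertex has one loop, some \emph{ordinary} edges that lead to other vertices, and at least one \emph{terminal} edge, which leads to no vertex:

\smallskip
\begin{center}
\begin{tabular}{c|c|c|c}
vertex & loop label & terminal labels & ordinary edges to\\ \hline
$R$ & $y_0$ & $t_R$ & $v_1,\dots,v_m$\\
$W=W_{s,i}$ & $y_i$ & $t_W$ & the next vertex $W^+$\\
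$A_s$ & $y_0$ & the monomials of $a_s$ & none\\
$M$ & $y_1$ & $y_2$ & none
\end{tabular}
\end{center}
\smallskip

\no
The monomials of $a_s$ are repeated according to their coefficients. All ordinary edges have the label $y_0$. In addition, $R$ has one \emph{special} edge with the label $y_0^{k+1}$. Apart from the loops, the graph has no directed cycles.

To each edge that starts at $v$ we assign a list of points, where $p_u$ and $q_n$ will be specified shortly:
$$
\begin{array}{ll}
\text{ordinary edge to } u: & 0,\ p_u,\ 0;\\
\text{special edge}: & 0,\ q_n,\ 0;\\
\text{terminal edge}: & 0,\ 1,\ -1,\ 1,\ 0\ \text{ (Case I)},\qquad 0,\ 1,\ 0\ \text{ (Case II)};\\
\text{loop}: & 0,\ p_v.
\end{array}
$$
We join these lists at their common endpoint $0$, with the loop last, and obtain a list $0=c_{v,0},c_{v,1},\dots,c_{v,\ell_v}=p_v$. Let $N_{v,j}$ be the label of the edge that contributes the step from $c_{v,j-1}$ to $c_{v,j}$. Let $d_v$ be the label of the loop, and $d=d_M$.

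Put $L=\max\ell_v$ and $E=2L+4$. We assign distinct primes greater than $2E$ to all the variables. From now on a monomial also stands for its integer value. Distinct monomials have distinct values, and $N_{v,j}>2E$.

\subsection{The maps}
Let $\tau>0$ be small. Number the vertices by $i_v=1,2,\dots$, and put
$$
p_v=i_v\tau^E,\qquad \phi_v(z)=\frac{p_v}z-1,\qquad D_v=\{|\phi_v|\le\tau^2\}.
$$
The larger discs $\{|\phi_v|\le2\tau\}$ are pairwise disjoint and lie in the annulus $\{\tau^E/2<|z|<\tau^{E-1}\}$. Define radii by
$$
r_{v,0}=\tau,\qquad r_{v,j+1}=\tau^{2\ell_v+1}r_{v,j}^{1/d_v}.
$$
They decrease to $r_{v,\infty}=\tau^{e_v}$, where $e_v=(2\ell_v+1)d_v/(d_v-1)<2\ell_v+2$. Let $q_j$ be the real point with $\phi_M(q_j)=r_{M,j}$. For $n\in\N_0$ we set
\begin{equation}\label{E:f}
f_{n,\tau}=g+\sum_v\sum_{j=1}^{\ell_v}\frac{c_{v,j}-c_{v,j-1}}{1+\zeta_{v,j}},\qquad
\zeta_{v,j}=\bigg(\frac{\phi_v}{\tau^{2j+1}}\bigg)^{N_{v,j}}.
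\end{equation}
The number $n$ enters only through the point $q_n$ in the list of $R$.

It is easier to work with a piecewise rational \emph{model} $F=F_{n,\tau}$. We cut $D_v$ into $\ell_v$ \emph{pieces}. For $j<\ell_v$ the $j$th piece is the \emph{ring} $\{\tau^{2j+2}<|\phi_v|\le\tau^{2j}\}$. The last piece is the \emph{central disc} $\{|\phi_v|\le\tau^{2\ell_v}\}$. On the $j$th piece we define $F$ by
\begin{equation}\label{E:F}
\frac{c_{v,j}-F}{F-c_{v,j-1}}=\zeta_{v,j},\qquad\text{that is,}\qquad
F=c_{v,j-1}+\frac{c_{v,j}-c_{v,j-1}}{1+\zeta_{v,j}}.
\end{equation}
In M\"obius coordinates this is the power map of degree $N_{v,j}$. It is branched over $c_{v,j-1}$ and $c_{v,j}$, which we call the \emph{values} of the piece. On the \emph{outer piece} $\hC\sm\bigcup D_v$ we put $F=g$.

The circle $\Gamma_v=\{|\phi_v|=r_{v,\infty}\}$ is invariant under $F$, and the points inside it converge to $p_v$. We call the annulus $\{r_{v,j+1}<|\phi_v|<r_{v,j}\}$, $j\in\N_0$, the \emph{$j$th layer} of $v$. All the rings of $v$ lie in layer $0$, and $F$ maps layer $j+1$ onto layer $j$ as a power map of degree $d_v$.

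Below, $C$ denotes constants independent of $n$ and $\tau$. Off the interior of the $j$th piece of $v$, either $|\zeta_{v,j}|\le\tau^{2E}$ (on the inner side) or $|\zeta_{v,j}|\ge\tau^{-2E}$ (on the outer side). Also $|g|\le C\tau^{2E}$ on $\bigcup D_v$. This has two consequences.

\smallskip\no
(a) $|f_{n,\tau}-F|\le C\tau^{2E}$ on the whole sphere.

\smallskip\no
(b) The function in~\eqref{E:F} maps the complement of its piece into the $C\tau^{2E}$-neighborhood of its two values. The function $g$ maps the complement of the outer piece into $D(0,C\tau^{2E})$.

\subsection{Hyperbolicity}
Assume that
\begin{equation}\label{E:tau}
0<\tau\le\tau_0(4d)^{-n},
\end{equation}
where $\tau_0\le1/(4d)$ is a sufficiently small rational number, independent of $n$. Let $Q$ consist of $Q_g$, the points $p_v$, and $q_0,\dots,q_n$. Every cycle in $Q_g$ contains a critical point, so there are constants $\kappa_q>0$ with $|g'(q)|\kappa_q<\kappa_{g(q)}/2$ for $q\in Q_g$. We surround the points of $Q$ by the discs
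\begin{gather*}
U_q=D(q,\kappa_q\tau^{E+1})\quad (q\in Q_g),\qquad U_{p_v}=\{|\phi_v|<\tau^{2L+2}\},\\
U_{q_j}=\{|\phi_M/r_{M,j}-1|<(4d)^{-j-1}\}.
\end{gather*}
Their closures are disjoint. For the last family this follows from $e_M<2L+2$ and $r_{M,j}/r_{M,j+1}\ge1+d^{-j}\log(1/\tau)$. Let $U$ be the union of these discs, $\Omega=\hC\sm\overline U$, and $\rho=\tau^{2E-1}=\tau^{E+2L+3}$.

The map $F$ sends $U_q$ into $U_{g(q)}$ for $q\in Q_g$, and $U_{p_v}$ into itself. It sends $\{|z|\le\tau^{E-1}\}\sm\bigcup D_v$, which contains $U_{q_0}$, into $D(0,C\tau^{2E-2})\subset U_0$. For $j\ge1$ it sends $U_{q_j}$ into $U_{q_{j-1}}$, because $|(1+u)^d-1|\le2d|u|$ when $d|u|\le1$. In each case the image lies within three quarters of the radius, measured in the coordinate that defines the target disc. By~\eqref{E:tau}, all the discs have Euclidean radii at least $\rho/(C\tau_0)$. Hence:

\smallskip\no
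(c) $U$ contains the $\rho$-neighborhood of $Q\cup F(\overline U)$.

\smallskip\no
Let $\Lambda(F)$ be the set of points whose orbits never enter $U$. Equivalently, these are the points that do not converge to an attracting cycle of $F$.

\begin{lemma}\label{L:Model}
The map $f=f_{n,\tau}$ is hyperbolic and has degree $\deg g+\sum N_{v,j}$. The set $\Lambda(F)$ is mapped onto $\Ju(f)$ by a quasiconformal homeomorphism of the sphere. Moreover, $F\colon F^{-1}(\Omega)\to\Omega$ is a finite covering that expands the hyperbolic metric of $\Omega$ by a definite factor.
\end{lemma}

\begin{proof}
Put $F_t=F+t(f-F)$ for $t\in D(0,2)$. By (a), $|F_t-F|\le\rho/8$. By (b), $F$ is a holomorphic covering of degree $\deg g+\sum N_{v,j}$ over the set $\{\dist(\cdot,Q)>\rho/4\}$.

Let $x\in\Omega\cap\C$, so that $\dist(x,Q)\ge\rho$. For each inverse branch $\psi$ of $F$ on $D(x,\rho/2)$, Rouch\'e's theorem shows that $F_t\circ\psi$ takes every value in $D(x,\rho/4)$ exactly once. All $F_t$-preimages of these values arise in this way. Also, $F_t$ has the same poles as $F$, and they are simple. So $F_t$ is a covering over $\Omega$ of the same degree as $F$, and its inverse branches depend holomorphically on $t$.

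By (c), $F_t$ maps a fixed neighborhood of $\overline U$ into a compact subset of $U$. Thus $F_t^{-1}(\Omega)$ is relatively compact in the connected domain $\Omega$, and $F_t$ expands the hyperbolic metric of $\Omega$ by a definite factor. Let $\Lambda_t$ be the compact set of points whose $F_t$-orbits stay in $\Omega$. For $t=1$ we see that all points of $\overline U$, and in particular all critical values of $f$, converge to attracting cycles. So $f$ is hyperbolic and $\Ju(f)=\Lambda_1$.

Choose $x_0\in\Omega$ so close to $\dee U$ that $F_t(x_0)\in U$ for all $t$. The iterated $F_t$-preimages of $x_0$ are distinct and move holomorphically with $t$. By expansion, their set of accumulation points is $\Lambda_t$. The $\lambda$-lemma~\cite{MSS, Sl} extends this motion to quasiconformal homeomorphisms of the sphere, and these take $\Lambda_0=\Lambda(F)$ onto $\Lambda_t$.
\end{proof}

We now define the sequence in the theorems:
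$$
f_n=f_{n,\tau_n},\qquad \tau_n=\tau_0^{\,d^n}.
$$
Condition~\eqref{E:tau} holds. The radius $r_{M,n}$ is a power of $\tau_n$ with exponent in $d^{-n}\Z$, so $q_n$ is rational. Hence $f_n$ is a computable sequence of hyperbolic maps in $\Q(z)$ of constant degree.

For the rest of the paper we fix $n\in\N$ and $\tau=\tau_n$, and write
$$
F=F_{n,\tau},\quad F'=F_{0,\tau},\quad \Lambda=\Lambda(F),\quad \Lambda'=\Lambda(F').
$$
The maps $F$ and $F'$ agree outside $D_R$.

\begin{corollary}\label{C:Model}
The sets $\Ju(f_n)$ and $\Ju(f_0)$ are quasisymmetrically equivalent to $\Lambda$ and $\Lambda'$, respectively.
\end{corollary}

\begin{proof}
Quasiconformal maps of the sphere are quasisymmetric, so Lemma~\ref{L:Model} gives the first claim. The maps $f_{0,\sigma}$, $\tau_n\le\sigma\le\tau_0$, form a path of hyperbolic maps of constant degree. Their Julia sets are quasiconformally equivalent by~\cite{MSS}, and the second claim follows as well.
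\end{proof}

\section{Counting essential components}\label{S:Count}
\no
In this section we recover a solution of the linear equation from a map $\Lambda\to\Lambda'$. We describe the structure of $\Lambda$; the description of $\Lambda'$ is the case $n=0$.

Put $\Lambda_v=\Lambda\cap D_v$. The remaining part $\Lambda_*$ of $\Lambda$ lies in the disc $D_*=\{|z|\ge\tau^{E-1}\}\subset\hC$. The boundaries of these discs miss $\Lambda$. The components of the sets $g^{-i}(D_v)$, $i\in\N_0$, are pairwise disjoint discs that miss $Q_g$. Each is mapped conformally onto $D_v$ by $F^i=g^i$. For each $v$, their diameters tend to $0$ and they accumulate exactly on $\Ju(g)$. The set $\Lambda$ is the union of $\Ju(g)$ and the copies of the sets $\Lambda_v$ in these discs.

We call a continuum in $\Lambda_v$ essential if it is essential in the coordinate $\phi_v$. By~\eqref{E:F}, the essential components of $\Lambda$ in a piece with values $c,c'$ come from the components of $\Lambda$ that separate $c$ from $c'$. The latter are:

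\smallskip\no
-- for the values $0,p_u$, the essential components of $\Lambda_u$;

\smallskip\no
-- for the values $0,q_n$, the essential components in layers $0,\dots,n-1$ of $M$;

\smallskip\no
-- for two values in $Q_g$, only $\Ju(g)$.

\smallskip\no
Indeed, every other component lies in a disc that contains neither value. The preimage under a power map of a continuum containing an essential Jordan curve is again such a continuum. Induction along the graph therefore shows that each essential component is either a circle or a connected cyclic cover of $\Ju(g)$.

Let $K_1$ be the image of $\Ju(g)$ under $z\mapsto(c'-z)/(z-c)$, where $(c,c')=(1,-1)$ in Case~I and $(c,c')=(0,1)$ in Case~II. Let $K_N=\{z: z^N\in K_1\}$. An essential component that is a cover of $\Ju(g)$ branched over this particular pair is called a \emph{counter}. Each terminal edge at $v$ produces two counters in layer $0$ of $v$. A counter is a M\"obius image of $K_N$, where $N$ is the product of the degrees of the pieces it passes through before it reaches $\Ju(g)$. So $N$ is the value of a unique monomial, which we call the \emph{weight} of the counter.

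\begin{lemma}\label{L:Weight}
Let $h\colon V\to V'$ be a homeomorphism between clopen subsets of $\Lambda_v$ and $\Lambda'_u$, such that a continuum in $V$ is essential if and only if its image is. In Case~II assume also that $h$ is quasisymmetric. Then $h$ induces a weight-preserving bijection between the counters in $V$ and those in $V'$.
\end{lemma}

\begin{proof}
\emph{Case I.} A \emph{theta curve} is a union of three arcs that have the same two endpoints, its \emph{vertices}, and are otherwise disjoint. The boundary of a domain in the sphere contains no theta curve.

We use the standard coordinate of the basilica, with Fatou components $G_0\ni0$ and $G_{-1}\ni-1$. The basilica, as well as its cyclic covers branched over $0$ and $\infty$, is the boundary of a domain. So the essential components that are not counters contain no theta curves. It remains to show that for $N\ge2$ exactly $N$ points of $K_N$ are vertices of theta curves in $K_N$.

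The curves $\dee G_0$ and $\dee G_{-1}$ touch at one point. The basilica consists of these curves and of limbs, each attached to them at a single cut point; see~\cite[Sections~2 and~3]{LM}. The cover $K_N$ is branched over $0$ and $-1$. The two curves lift to two Jordan curves that meet at $N$ cyclically arranged points. Each limb lies in a simply connected domain that omits $0$ and $-1$, so it lifts to $N$ homeomorphic copies, again attached at cut points. These copies contain no theta curves. A theta curve has no cut points, and so it must lie in the union of the two lifted curves. Its possible vertices are exactly the $N$ intersection points.

\smallskip\no
\emph{Case II.} The counters are the essential components that are not circles, so $h$ induces quasisymmetries $K_N\to K_{N'}$. Each of these carpets has exactly two essential peripheral circles, and $h$ preserves this pair.

By~\cite[Theorem~1.10]{BLM}, the carpet $K_1$ has measure zero, and its peripheral circles are uniformly relatively separated uniform quasicircles. By~\cite[Theorem~1.6 and Proposition~5.1]{Bo}, a quasiconformal map of the sphere takes such a carpet to a \emph{square carpet} in a cylinder $\{1\le|z|\le r\}$, with two prescribed peripheral circles going to the boundary circles. This means that the other peripheral circles go to squares, with sides parallel to the axes, in the coordinate $\log z$. We prescribe the two essential circles, and adjust the map in the discs they bound so that it fixes $0$ and $\infty$. Its lift under $z^N$ then takes $K_N$ to a square carpet of measure zero in $\{1\le|z|\le r^{1/N}\}$.

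By~\cite[Theorem~1.5]{BM}, an orientation preserving quasisymmetry between square carpets of measure zero in cylinders, which respects the inner and the outer boundary circles, has the form $z\mapsto az$. We apply this after composing with reflections if necessary. We get $r^{1/N}=r^{1/N'}$, and so $N=N'$.
\end{proof}

\begin{lemma}\label{L:Circle}
Let $\Gamma$ be a component of $\Lambda'$ that is a Jordan curve. Then some iterate of $F'$ maps a clopen neighborhood of $\Gamma$ in $\Lambda'$ conformally onto $\Lambda'_v$, for some vertex $v$, and takes $\Gamma$ to an essential component.
\end{lemma}

\begin{proof}
Since $F'$ is a finite covering of $\Lambda'$, each image $\Gamma^i=(F')^i(\Gamma)$ is a component and a Jordan curve. It lies in one disc $D_{u_i}$, where $u_i$ is a vertex or $*$. We call the step $i$ \emph{branched} if $u_i=u_{i+1}=*$, or if $\Gamma^i$ lies in a ring or a central disc one of whose values belongs to $D_{u_{i+1}}$.

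Suppose that the step $i$ is not branched. By (b), the piece containing $\Gamma^i$ contains a closed disc $\Delta\supset\Gamma^i$ that is mapped conformally onto $D_{u_{i+1}}$. This disc lies in the domain $\Omega$ associated with $F'$, because the part of $\overline U$ in this piece is mapped off $D_{u_{i+1}}$. So the pullback of $\Delta$ along $\Gamma^0,\dots,\Gamma^i$ is univalent. There are finitely many such discs $\Delta$, and by Lemma~\ref{L:Model} the diameters of their pullbacks tend to $0$ as $i\to\infty$. Hence only finitely many steps are not branched. Passing beyond the last of them, we may assume that all steps are branched.

If $u_i=*$ for some $i$, then the orbit stays in the outer piece from then on, and so $\Gamma^i=\Ju(g)$. This is impossible for a Jordan curve. Therefore the sequence $u_i$ follows loops and ordinary edges of the graph, and eventually repeats the loop at one vertex $u$. So $\Gamma^i=\Gamma_u$ for large $i$. Every step is a power map in the coordinates $\phi_{u_i}$, and it follows that $\Gamma$ is essential.
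\end{proof}

\begin{lemma}\label{L:Nec}
Suppose that $\Lambda$ and $\Lambda'$ are homeomorphic in Case~I, or quasisymmetrically equivalent in Case~II. Then $n\in S$.
\end{lemma}

\begin{proof}
The circle $\Gamma_R$ is a component of $\Lambda$. We apply Lemma~\ref{L:Circle} to its image. This gives a homeomorphism $h$, quasisymmetric in Case~II, from a clopen neighborhood $V\subseteq\Lambda_R$ of $\Gamma_R$ onto a clopen set $V'\subseteq\Lambda'_v$, such that $h(\Gamma_R)$ is essential. For one choice of the sign, the function $(\phi_v\circ h)\,\phi_R^{\pm1}$ has winding number $0$ on $\Gamma_R$. So it has a continuous logarithm near $\Gamma_R$, and, after shrinking $V$, on all of $V$. Then Lemma~\ref{L:Weight} applies.

For a clopen subset $Y$ of $\Lambda_u$ or $\Lambda'_u$, let $\chi(Y)$ be the sum of the weights of the counters in $Y$, regarded as a formal power series. We have shown that $\chi(V)=\chi(V')$. Put $G_u=\chi(\Lambda'_u)$. The description of the essential components gives
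\begin{gather*}
G_{A_s}=\frac{2a_s}{1-y_0},\qquad G_W=\frac{2t_W+2y_0G_{W^+}}{1-y_i}\quad(W=W_{s,i}),\\
G_R=\frac{2t_R+2y_0\sum_sG_{v_s}}{1-y_0},\qquad \chi(\Lambda_R)=G_R+\frac{4y_0^{k+1}b_n}{1-y_0},
\end{gather*}
and $\chi(\Lambda_u)=G_u$ for $u\ne R$. Let $\mathcal O_s$ be the ring of integer polynomials in $y_0$ and $y_i$, $i\in I_s$. Let $\mathcal A$ be the additive group of all series
\begin{equation}\label{E:A}
c+\sum_{s}\ \sum_{u\text{ in the }s\text{th chain}}c_uG_u,\qquad c_u\in\mathcal O_s,
\end{equation}
where $c$ is an integer polynomial in all the variables.

\smallskip
We claim that $\chi(Y)\in\mathcal A$ for every clopen subset $Y$ of $\Lambda_R$ or $\Lambda_R'$ that misses $\Gamma_R$. We argue for $\Lambda_R$; the other case is the same. Consider a path in the graph from $R$ to a vertex $u$ of the $s$th chain, with a choice of one of the two rings for each of its ordinary edges. The points of $\Lambda_R$ that follow the corresponding pieces and land in $\Lambda_u$ form a clopen set, a \emph{tile of type $u$}. It is the preimage of $\Lambda_u$ under a power map whose degree is a monomial $\mu\in\mathcal O_s$. So its series is $\mu G_u\in\mathcal A$.

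The tile contains a circle that lies over $\Gamma_u$. A clopen subset of the tile that misses this circle meets only finitely many of the lifted layers. Hence all but finitely many of its counters lie in finitely many disjoint tiles of type $u^+$; if $u=A_s$, it has only finitely many counters. If a clopen subset meets the circle, then its complement in the tile misses it. By induction from the end of the chain, every clopen subset of a tile has its series in $\mathcal A$. Finally, $Y$ meets only finitely many layers of $R$, and in each layer all but finitely many counters lie in finitely many disjoint tiles. This proves the claim.

\smallskip
It follows that $\chi(V)\in\chi(\Lambda_R)+\mathcal A$. So $\chi(V)$ contains infinitely many monomials divisible by $t_R$. An element of $\mathcal A$ contains only finitely many of them, and the series of a subset of $\Lambda'_v$ with $v\ne R$ contains none. Therefore $v=R$ and $V'\supset\Gamma_R$. By the claim, $\chi(V')\in G_R+\mathcal A$, and we conclude that
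$$
\frac{4y_0^{k+1}b_n}{1-y_0}\in\mathcal A.
$$

Write this series in the form~\eqref{E:A}. Suppose that the first vertex of the $s$th chain with a non-zero coefficient is $W=W_{s,i}$. Comparing the coefficients of $t_W$, we see that $2c_W/(1-y_i)$ is a polynomial. So $c_W=(1-y_i)c'$ with $c'\in\mathcal O_s$, and $c_WG_W=2c't_W+2c'y_0G_{W^+}$. In this way we eliminate the vertices $W_{s,i}$ one after another. After multiplication by $1-y_0$ we are left with an identity of polynomials
$$
4y_0^{k+1}b_n=(1-y_0)c+2\sum_sc_{A_s}a_s,\qquad c_{A_s}\in\mathcal O_s.
$$
Setting $y_0=1$ gives $4b_n\in\mathcal M$. By Lemma~\ref{L:Alg}, $n\in S$.
\end{proof}

\section{Rearrangements in the cylinder}\label{S:Cyl}
\no
We turn to the construction of quasisymmetries. Infinitely many maps will be glued by means of the following observation.

\begin{lemma}\label{L:Glue}
Let $h\colon X\to Y$ be a bijection between subsets of $\C$ that is the identity outside pairwise disjoint sets $X_j\subseteq X$. Suppose that there are $C\ge1$ and $\delta_j>0$ such that $h|_{X_j}$ is $C$-bi-Lipschitz and moves points by at most $\delta_j$, and
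$$
\dist(X_j,X\sm X_j)\ge\delta_j/C,\qquad\dist(h(X_j),Y\sm h(X_j))\ge\delta_j/C.
$$
Then $h$ is bi-Lipschitz.
\end{lemma}

\begin{proof}
If $x$ and $y$ do not lie in the same set $X_j$, then each of them is moved by at most $C|x-y|$. So $h$ is $(1+2C)$-Lipschitz. The same applies to $h^{-1}$.
\end{proof}

For compact sets $X,Y\subset\C^*$ we write $X\approx Y$ if there is a bi-Lipschitz homeomorphism $h\colon X\to Y$ of the form $h(z)=ze^{\lambda(z)}$ with $\lambda$ continuous. The function $\lambda$ is then Lipschitz, and $\approx$ is an equivalence relation. The maps $z\mapsto az$ and $z\mapsto1/\bar z$ preserve the class of every set. We use three operations, where $N\in\N$.

\smallskip\no
-- The \emph{sum} $X+Y$ is $X\cup aY$, where $a>0$ is so large that the union is disjoint. We call $X$ a \emph{summand} of any set equivalent to $X+Y$.

\smallskip\no
-- The \emph{cover} is $[N]X=\{z: z^N\in X\}$.

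\smallskip\no
-- For $N\ge2$, rescale $X$ so that it lies in an annulus $\{r<|z|<r^N\}$ with $r>1$, and put
$$
\Ray_N(X)=\T\cup\bigcup_{j\ge0}[N^j]X.
$$

\begin{lemma}\label{L:Ops}
These operations are well defined on equivalence classes, and
\begin{align}
\Ray_N(X)&\approx X+[N]\Ray_N(X),\label{E:R1}\\
\Ray_N(X+Y)&\approx Y+\Ray_N(X+[N]Y).\label{E:R2}
\end{align}
\end{lemma}

\begin{proof}
The sum is well defined because disjoint compact sets are at positive distance. Let $h(z)=ze^{\lambda(z)}$ be an equivalence from $X$ to $Y$. It lifts to the equivalence
$$
h_N(z)=z\exp\big(\lambda(z^N)/N\big)
$$
from $[N]X$ to $[N]Y$. The map $z^N$ is $CN$-Lipschitz on $[N]X$, with $C$ independent of $N$. So the maps $h_N$ are uniformly Lipschitz and move points by $O(1/N)$. Their inverses have the same form.

Now let each of $X$ and $Y$ lie in an annulus as in the definition of $\Ray_N$. The distance from $[N^j]X$ to the rest of $\Ray_N(X)$ is comparable to $N^{-j}$, and similarly for $Y$. By Lemma~\ref{L:Glue}, the maps $h_{N^j}$ and the identity on $\T$ form an equivalence $\Ray_N(X)\to\Ray_N(Y)$.

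Identity~\eqref{E:R1} is immediate. For~\eqref{E:R2}, place $X$ in $\{r<|z|<r'\}$ and $Y$ in $\{r'<|z|<r^N\}$. Then $X\cup[N]Y$ lies in $\{(r')^{1/N}<|z|<r'\}$, and the two sides are represented by the same set.
\end{proof}

Identity~\eqref{E:R2} is a version of the Eilenberg--Mazur swindle. Clearly $[N](X+Y)\approx[N]X+[N]Y$ and $[N][N']X=[NN']X$. If a polynomial $a=\mu_1+\dots+\mu_l$ is a sum of monomials, with repetitions allowed, we write
$$
a\cdot X=[\mu_1]X+\dots+[\mu_l]X.
$$
In particular, $2\cdot X=X+X$.

\section{Skeletons of the Julia sets}\label{S:Skel}
\no
The sets $\Lambda$ and $\Lambda'$ differ inside $D_R$ and inside all its preimages. To isolate one occurrence of this difference, we fill in the others with discs. Let
$$
\Sigma=\Lambda\cup\bigcup_{i\ge0}F^{-i}(D_R).
$$
This set depends only on the dynamics outside $D_R$, so it is the same for $F$ and $F'$. It is compact, since the sets of points that first enter $D_R$ at time $i$ are compact and approach $\Lambda$ as $i\to\infty$. It is symmetric in the real axis, it misses $U\sm D_R$, and it is contained in $D_*\cup\bigcup D_v$.

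Let $Z_v$ be the set of points in layer $0$ of $v$ that $F$ maps into $\Sigma$. The \emph{skeleton} $\Sigma_v$ is the union of $\Gamma_v$, $Z_v$, and the pullbacks of $Z_v$ to the other layers of $v$. We view these sets in the coordinate $\phi_v/r_{v,\infty}$, so that
$$
\Sigma_v=\Ray_{d_v}(Z_v).
$$
If $v\ne R$, then $\Sigma_v=\Sigma\cap D_v$. For $v=R$ we denote the sets obtained from $F'$ by $Z'_R$ and $\Sigma'_R$.

\begin{lemma}\label{L:Subst}
If $\Sigma_R$ and $\Sigma'_R$ are homeomorphic, then so are $\Lambda$ and $\Lambda'$. If $\Sigma_R$ and $\Sigma_R'$ are bi-Lipschitz equivalent, then $\Lambda$ and $\Lambda'$ are quasisymmetrically equivalent.
\end{lemma}

\begin{proof}
All the sets below avoid $U_0$, and we measure distances in the coordinate $1/z$. Put $D=D_R$ and $\hat D=\{|\phi_R|<\tau\}$. The annulus $\hat D\sm D$ is mapped into $U_0$. The only piece with a value in $\hat D$ is the central disc of $R$. The preimages of $\hat D$ in the other pieces are univalent and lie in $\Omega$, so all their further pullbacks are univalent as well.

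It follows that the filled parts of $\Sigma$ and of $\Sigma_R$ are disjoint unions of closed discs, which we call \emph{cells}. Each cell is $\psi(D)$ for a univalent inverse branch $\psi$ of an iterate of $F$ on $\hat D$, and $\psi(\hat D\sm D)$ misses $\Sigma$, respectively $\Sigma_R$. For the cells of $\Sigma_R$ we have $\psi(\hat D)\subset D$. By Koebe's theorem, the distance from a cell to the rest of $\Sigma$, respectively $\Sigma_R$, is at least a constant times its diameter. In particular, the diameters of the cells tend to $0$. The sets $\Lambda$ and $\Lambda_R$ are obtained from $\Sigma$ and $\Sigma_R$ by replacing each cell $\psi(D)$ with $\psi(\Lambda_R)$. The same holds for $F'$.

Let $h\colon\Sigma_R\to\Sigma'_R$ be a homeomorphism. The cells are the only components with interior points, so $h$ takes each cell $\psi(D)$ to a cell $\psi'(D)$. An \emph{address} is a sequence $\omega=(\psi_0,\dots,\psi_j)$, where $\psi_0$ belongs to a cell of $\Sigma$ and the other terms belong to cells of $\Sigma_R$. Put
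$$
\psi_\omega=\psi_0\circ\psi_1\circ\dots\circ\psi_j,\qquad \psi'_\omega=\psi_0\circ\psi'_1\circ\dots\circ\psi'_j.
$$
Let $\delta_\omega$ and $\delta'_\omega$ be the diameters of $\psi_\omega(D)$ and $\psi'_\omega(D)$. By the Schwarz lemma and Koebe's theorem, there is $\theta<1$ such that appending $j$ terms to an address multiplies each of these diameters by at most $C\theta^j$.

We define $H\colon\Lambda\to\Lambda'$ as follows. Off the cells of $\Sigma$ it is the identity. If $x\in\Sigma_R$ lies in no cell, then $H(\psi_\omega(x))=\psi'_\omega(h(x))$. Every remaining point is the intersection of an infinite nested sequence of discs $\psi_\omega(D)$, and we send it to the intersection of the corresponding discs $\psi'_\omega(D)$. Then $H$ is a bijection, and it takes each clopen set $\Lambda\cap\psi_\omega(D)$ onto $\Lambda'\cap\psi'_\omega(D)$. It is continuous at the points of the last kind because $\delta'_\omega\to0$. It is continuous at the other points because $h$ is continuous and the diameters of the cells tend to $0$. This proves the first assertion.

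Now let $h$ be bi-Lipschitz. Put $\sigma_\omega=\delta'_\omega/\delta_\omega$, and $\sigma_\omega=1$ for the empty address. Corresponding cells have comparable diameters, so by Koebe's theorem appending one term changes $\sigma_\omega$ by at most a fixed factor $K>1$. For distinct $x,y\in\Lambda$ let $\omega(x,y)$ be the longest address, possibly empty, whose disc contains both points. Then
\begin{equation}\label{E:Scale}
|H(x)-H(y)|\asymp\sigma_{\omega(x,y)}|x-y|.
\end{equation}
Indeed, $\psi_\omega$ and $\psi'_\omega$ have bounded distortion on $D$. After removing them, we have two points that are not in a common cell. The induced map differs from $h$ (from the identity, if the address is empty) only by moving points within cells. By the separation of the cells, this changes the distance by a bounded factor.

Take distinct $x,y,w\in\Lambda$, and let $t=|x-w|/|x-y|$. Let $t'$ be the same ratio for the images. If $\omega(x,w)=\omega(x,y)$, then $t'\asymp t$. Otherwise one of these addresses extends the other. Suppose that $\omega(x,w)$ is longer by $j\ge1$ terms, and let $\omega$ be its initial segment that has one more term than $\omega(x,y)$. By separation, $|x-y|\ge\delta_\omega/C$, while $|x-w|\le C\theta^j\delta_\omega$. The same holds for the images, with $\delta'_\omega$. Together with~\eqref{E:Scale} this gives
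$$
t\le C\theta^j,\qquad t'\le C\theta^j,\qquad t'\le CK^jt,\qquad t\le CK^jt'.
$$
Choose $\gamma\in(0,1)$ with $K^\gamma\theta^{1-\gamma}=1$. Taking weighted geometric means, we get $t'\le Ct^\gamma$ and $t\le C(t')^\gamma$. The second inequality handles the triple with $y$ and $w$ interchanged. So $H$ is quasisymmetric, with $\eta(t)=C\max\{t^\gamma,t^{1/\gamma}\}$.
\end{proof}

Next we compute the skeletons up to equivalence. For real points $c,c'\notin\Sigma$ let $\Sigma^{c,c'}\subset\C^*$ be the image of $\Sigma$ under $z\mapsto(c'-z)/(z-c)$. Since $\Sigma$ is symmetric, the map $z\mapsto1/\bar z$ shows that $\Sigma^{c,c'}\approx\Sigma^{c',c}$. We put
$$
B=2\cdot\Sigma^{0,1}+2\cdot\Sigma^{1,-1}\quad\text{in Case I},\qquad B=2\cdot\Sigma^{0,1}\quad\text{in Case II}.
$$

We call a compact subset of $\C^*$ \emph{negligible} if $z$ has a continuous logarithm on it, and it is a finite disjoint union of sets that are bi-Lipschitz equivalent to clopen subsets of $\Sigma$. Sums and covers of negligible sets are negligible.

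\begin{lemma}\label{L:Absorb}
If $Y$ is negligible and $N\in\N$, then $[N]\Sigma^{0,1}+Y\approx[N]\Sigma^{0,1}$.
\end{lemma}

\begin{proof}
The central disc of $M$ contains a univalent preimage of $D_*$, and hence a clopen conformal copy of $\Sigma\cap D_*$. So it is enough to treat a set $Y$ that is bi-Lipschitz equivalent to a clopen subset of $\Sigma\cap D_v$ for a single vertex $v$.

Let $\beta$ be a repelling fixed point of $g$. Let $\Delta$ be a small disc about $\beta$ that misses $\bigcup D_v$ and $Q_g$, and is mapped into itself by the branch $\psi$ of $g^{-1}$ that fixes $\beta$. Then $\Sigma\cap\psi(\Delta)=\psi(\Sigma\cap\Delta)$. The disc $\Delta$ contains a component of $g^{-i}(D_v)$ for some $i$, and in it a clopen subset $Y_0$ of $\Sigma$ that is bi-Lipschitz equivalent to $Y$.

The sets $Y_j=\psi^j(Y_0)$ are pairwise disjoint. By Koebe's theorem, $Y_j$ lies within $C|g'(\beta)|^{-j}$ of $\beta$, and at distance at least $|g'(\beta)|^{-j}/C$ from the rest of $\Sigma$. By Lemma~\ref{L:Glue}, the map that equals $\psi$ on $\bigcup Y_j$ and the identity elsewhere is a bi-Lipschitz map of $\Sigma$ onto $\Sigma\sm Y_0$. We perform this shift in one of the $N$ lifts of $\Delta$, and send $Y$ onto the vacated lift of $Y_0$. Since $z$ has continuous logarithms on $Y$ and on the lift of $\Delta$, this map is an equivalence.
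\end{proof}

\begin{lemma}\label{L:Skel}
We have
\begin{gather*}
Z_{A_s}\approx a_s\cdot B,\qquad Z_M\approx y_2\cdot B,\qquad Z_W\approx t_W\cdot B+2y_0\cdot\Sigma_{W^+},\\
Z'_R\approx t_R\cdot B+\sum_s2y_0\cdot\Sigma_{v_s},\qquad Z_R\approx Z'_R+2y_0^{k+1}b_n\cdot B.
\end{gather*}
\end{lemma}

\begin{proof}
By~\eqref{E:F}, a ring of degree $N$ with values $c,c'$ contributes the summand $[N]\Sigma^{c,c'}$ to $Z_v$. So a terminal edge with label $\mu$ contributes $\mu\cdot B$. Every vertex has a terminal edge, and by Lemma~\ref{L:Absorb} we may discard all negligible summands.

The set $\phi_u(\Sigma\sm D_u)$ is negligible, because the other discs $D_v$ and $D_*$ contain neither $0$ nor $p_u$. The central disc of $v$ contributes a cover of $\phi_v(\Sigma\sm D_v)$, which we discard. Likewise, $\Sigma^{0,p_u}$ is the sum of $\Sigma_u$ and a negligible set when $u\ne R$. So an ordinary edge to $u$ contributes $2y_0\cdot\Sigma_u$. This proves the first three formulas.

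It remains to consider the special edge. The coordinate $(q_n-z)/z$ is a positive multiple of $\phi_M-r_{M,n}$. This function has a continuous logarithm on $\{|\phi_M|<r_{M,n}\}$ and on $\Sigma\sm D_M$, so the corresponding parts of $\Sigma^{0,q_n}$ are negligible. What remains is the part of $\Sigma_M$ in layers $0,\dots,n-1$. There the quotient $(\phi_M-r_{M,n})/\phi_M$ has a continuous logarithm, so this part is equivalent to
$$
(1+y_1+\dots+y_1^{n-1})\cdot Z_M\approx b_n\cdot B.
$$
Thus the special edge contributes $2y_0^{k+1}b_n\cdot B$ to $Z_R$, and nothing to $Z_R'$.
\end{proof}

We write $X\cong Y$ if $X$ and $Y$ are bi-Lipschitz equivalent as metric spaces. The following lemma is the geometric counterpart of adding an element of $\mathcal M$.

\begin{lemma}\label{L:Key}
Let $a=\sum_sp_sa_s$, where $p_s\in\N_0[y_i:i\in I_s]$. If $Z'_R$ is a summand of $X$, then
$$
\Ray_{y_0}(X+y_0^{k+1}a\cdot B)\cong\Ray_{y_0}(X).
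$$
\end{lemma}

\begin{proof}
By induction we may assume that $a=\mu a_s$, where $\mu$ is a monomial in the variables $y_i$, $i\in I_s$. Put $Y=y_0^{k+1}\mu\cdot\Sigma_{A_s}$. By~\eqref{E:R1} and Lemma~\ref{L:Skel},
\begin{equation}\label{E:Y}
Y\approx y_0^{k+1}a\cdot B+y_0\cdot Y.
\end{equation}

Suppose that a path in the $s$th chain leads from $v_s$ to $A_s$, and that the product of its labels is $\nu$. Then $\nu\cdot\Sigma_{A_s}$ is a summand of $\Sigma_{v_s}$, again by~\eqref{E:R1} and Lemma~\ref{L:Skel}. The chain has $|I_s|\le k$ ordinary edges, and its loops are labeled by $y_0$ and by $y_i$, $i\in I_s$. So both $\nu=y_0^k\mu$ and $\nu=y_0^{k+1}\mu$ occur. The first choice shows that $Y$ is a summand of $Z'_R$, and hence $X\approx X_1+Y$ for some $X_1$. The second shows that $Y$ is bi-Lipschitz equivalent to a clopen subset of $\Sigma$.

Using~\eqref{E:R2} and then~\eqref{E:Y}, we obtain
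\begin{align*}
\Ray_{y_0}(X+y_0^{k+1}a\cdot B)&\approx\Ray_{y_0}(X_1+y_0^{k+1}a\cdot B+Y)\\
&\approx Y+\Ray_{y_0}(X_1+y_0^{k+1}a\cdot B+y_0\cdot Y)\\
&\approx Y+\Ray_{y_0}(X).
\end{align*}
A translate of $Y$ that lies in the right half-plane is negligible. The set $\Ray_{y_0}(X)$ has the summand $[t_R]\Sigma^{0,1}$, which absorbs this translate by Lemma~\ref{L:Absorb}. So $Y+\Ray_{y_0}(X)\cong\Ray_{y_0}(X)$.
\end{proof}

\section{Proofs of Theorems~\ref{T:Main} and~\ref{T:Carpet}}\label{S:Proof}
\no
By Corollary~\ref{C:Model}, it is enough to compare $\Lambda$ with $\Lambda'$.

Suppose that $n\in S$. By Lemma~\ref{L:Alg}, $2b_n\in\mathcal M$. Separating the positive and the negative coefficients of a solution, we get $2b_n+a^-=a^+$, where $a^+$ and $a^-$ are polynomials of the kind considered in Lemma~\ref{L:Key}. By Lemma~\ref{L:Skel} and two applications of Lemma~\ref{L:Key},
\begin{align*}
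\Sigma_R&\cong\Ray_{y_0}\big(Z'_R+2y_0^{k+1}b_n\cdot B\big)\cong\Ray_{y_0}\big(Z'_R+y_0^{k+1}(2b_n+a^-)\cdot B\big)\\
&=\Ray_{y_0}\big(Z'_R+y_0^{k+1}a^+\cdot B\big)\cong\Sigma'_R.
\end{align*}
By Lemma~\ref{L:Subst}, $\Lambda$ and $\Lambda'$ are quasisymmetrically equivalent. This holds in both cases.

In Case~I we have proved that (i) implies (iii). Clearly (iii) implies (ii), and (ii) implies (i) by Lemma~\ref{L:Nec}. This proves Theorem~\ref{T:Main}.

In Case~II, Lemma~\ref{L:Nec} shows that $\Lambda$ and $\Lambda'$ are quasisymmetrically equivalent only if $n\in S$. It remains to prove that they are always homeomorphic. We write $X\sim Y$ for the relation defined like $X\approx Y$, but with an arbitrary homeomorphism $ze^{\lambda(z)}$ in place of a bi-Lipschitz one. The operations of Section~\ref{S:Cyl} respect this relation too, because the lifts $h_N$ in the proof of Lemma~\ref{L:Ops} still move points by $O(1/N)$.

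\begin{lemma}\label{L:Top}
In Case~II, $[N]\Sigma^{0,1}\sim\Sigma^{0,1}$ for every $N\in\N$.
\end{lemma}

\begin{proof}
By Whyburn's results~\cite{Wh}, there is a homeomorphism between any two carpets that takes a given pair of peripheral circles to any other given pair; see~\cite[Section~1.1]{BLM}. Choose $h\colon K_N\to K_1$ that respects the inner and the outer essential peripheral circles. It extends to a homeomorphism of the sphere that fixes $0$ and $\infty$. Since $K_1$ is symmetric in the real axis, we may assume that this extension preserves orientation. Then $h(z)/z$ has a continuous logarithm on $K_N$.

The rest of $[N]\Sigma^{0,1}$ is a disjoint union of clopen \emph{parts}, which lie in the lifts of the components of the sets $g^{-i}(D_v)$. A part of type $v$ is homeomorphic to $\Sigma\cap D_v$, and $z$ has a continuous logarithm on it. For each of the finitely many types, the diameters of the parts tend to $0$, and the parts accumulate at every point of $K_N$ and nowhere else. The same is true for $N=1$.

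We match the parts by the usual back-and-forth procedure. Enumerate the parts on both sides. At an odd step $j$, take the first unmatched part in the source, and a point $x\in K_N$ nearest to it. Map this part homeomorphically onto an unmatched part of the same type that lies in $D(h(x),1/j)$. At even steps do the same with $h^{-1}$. This extends $h$ to a homeomorphism $[N]\Sigma^{0,1}\to\Sigma^{0,1}$. The logarithm of $h(z)/z$ extends from $K_N$ to all but finitely many parts. On each remaining part both $z$ and $h(z)$ have continuous logarithms.
\end{proof}

By Lemma~\ref{L:Top}, $\mu\cdot B\sim B$ for every monomial $\mu$. The polynomial $b_n$ is a sum of $n$ monomials, and $a_1$ is a monomial. Hence
$$
Z_R\sim Z'_R+y_0^{k+1}(2na_1)\cdot B.
$$
We apply $\Ray_{y_0}$ to both sides and use Lemma~\ref{L:Key} with $a=2na_1$. It follows that $\Sigma_R$ is homeomorphic to $\Sigma'_R$. By Lemma~\ref{L:Subst}, $\Lambda$ is homeomorphic to $\Lambda'$, and Theorem~\ref{T:Carpet} is proved.
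\qed

\begin{thebibliography}{LMM}

\bibitem[Ad]{Ad} A.~Adler, \emph{Some recursively unsolvable problems in analysis}, Proc. Amer. Math. Soc. 22 (1969), 523--526.

\bibitem[BD]{BD} L.~Bartholdi, D.~Dudko, \emph{Algorithmic aspects of branched coverings II/V. Sphere bisets and their decompositions}, arXiv:1603.04059.

\bibitem[Be]{Be} J.~Becker, \emph{A counterexample to Artin approximation with respect to subrings}, Math. Ann. 230 (1977), 195--196.

\bibitem[BF]{BF} J.~Belk, B.~Forrest, \emph{Quasisymmetries of finitely ramified Julia sets}, arXiv:2310.17442.

\bibitem[Bo]{Bo} M.~Bonk, \emph{Uniformization of Sierpi\'nski carpets in the plane}, Invent. Math. 186 (2011), 559--665.

\bibitem[BLM]{BLM} M.~Bonk, M.~Lyubich, S.~Merenkov, \emph{Quasisymmetries of Sierpi\'nski carpet Julia sets}, Adv. Math. 301 (2016), 383--422.

\bibitem[BM]{BM} M.~Bonk, S.~Merenkov, \emph{Quasisymmetric rigidity of square Sierpi\'nski carpets}, Ann. of Math. (2) 177 (2013), 591--643.

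\bibitem[BY]{BY} M.~Braverman, M.~Yampolsky, \emph{Computability of Julia sets}, Springer, 2009.

\bibitem[DL]{DL} J.~Denef, L.~Lipshitz, \emph{Power series solutions of algebraic differential equations}, Math. Ann. 267 (1984), 213--238.

\bibitem[GYZ]{GYZ} Y.~Gao, L.~Yang, J.~Zeng, \emph{Rigidity of McMullen Julia sets}, arXiv:2606.24520.

\bibitem[HL]{HL} P.~Ha\"issinsky, Y.~Luo, \emph{Quasisymmetric universality, quasi-isometric classification and topological rigidity of Kleinian groups}, arXiv:2608.12287.

\bibitem[HP]{HP} P.~Ha\"issinsky, K.~Pilgrim, \emph{Quasisymmetrically inequivalent hyperbolic Julia sets}, Rev. Mat. Iberoam. 28 (2012), 1025--1034.

\bibitem[JK]{JK} T.~Jolivet, J.~Kari, \emph{Undecidable properties of self-affine sets and multi-tape automata}, arXiv:1401.0705.

\bibitem[LMM]{LMM} Y.~Luo, M.~Mj, S.~Mukherjee, \emph{Universality of the Basilica}, arXiv:2601.13553.

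\bibitem[LM]{LM} M.~Lyubich, S.~Merenkov, \emph{Quasisymmetries of the basilica and the Thompson group}, Geom. Funct. Anal. 28 (2018), 727--754.

\bibitem[MSS]{MSS} R.~Ma\~n\'e, P.~Sad, D.~Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983), 193--217.

\bibitem[Ma]{Ma} Yu.~Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[Mc]{Mc} C.~McMullen, \emph{Automorphisms of rational maps}, in: Holomorphic functions and moduli I, Springer, 1988, 31--60.

\bibitem[PT]{PT} K.~Pilgrim, Tan Lei, \emph{Rational maps with disconnected Julia set}, Ast\'erisque 261 (2000), 349--384.

\bibitem[Po]{Po} B.~Poonen, \emph{Undecidable problems: a sampler}, arXiv:1204.0299.

\bibitem[QY]{QY} W.~Qiu, F.~Yang, \emph{Quasisymmetric uniformization and Hausdorff dimensions of Cantor circle Julia sets}, arXiv:1811.10042.

\bibitem[Sl]{Sl} Z.~S{\l}odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. 111 (1991), 347--355.

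\bibitem[Wh]{Wh} G.~T.~Whyburn, \emph{Topological characterization of the Sierpi\'nski curve}, Fund. Math. 45 (1958), 320--324.

\end{thebibliography}

\end{document}
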